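# Imprimitive partial linear spaces and permutation groups of rank three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite partial linear spaces with an imprimitive rank 3 automorphism group, apart from finitely many exceptions and the one-dimensional affine case. Besides four known families, they are cones over seven kinds of 2-transitive configuration, two families in characteristic 3, and twisted cones over affine spaces. The proof rests on a structure theorem for imprimitive rank 3 permutation groups, with the same exclusions.

## 1. Introduction

All groups and geometries are finite. A partial linear space is *proper* if it is neither a graph nor a linear space. A group of automorphisms of such a space has rank 3 exactly when it is transitive on ordered collinear pairs and on ordered non-collinear pairs.

**Previous work.** The spaces with a primitive rank 3 group were classified by Devillers [D] and by Bamberg, Devillers, Fawcett and Praeger [BDFP], except for three families of small affine groups. In the imprimitive case, a disconnected space is a union of 2-transitive linear spaces. In a connected space, two points are collinear exactly when they lie in different blocks of imprimitivity. The connected case is left open in [BDFP, Remark 2.10].

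Devillers and Hall [DH] settled the case of three blocks. Baykalov, Devillers and Praeger [BDP] settled the case of *semiprimitive* groups, in which every normal subgroup is transitive or semiregular. They write that there is "little hope of a complete classification", because imprimitive rank 3 groups are so wild. The semiprimitive rank 3 groups are known [HLZ, LYZ]. Huang, Li and Zhu [HLZ, Theorem 2] divide the rank 3 groups with affine action on a block into four classes, and ask whether their class (D) is empty.

**Notation.** An imprimitive rank 3 group $G$ has a unique non-trivial block system $\Sigma$. We call its members *fibres*. Let there be $m$ fibres, of size $n$. Let $K$ be the kernel of $G$ on $\Sigma$, and let $X=G/K$, a 2-transitive group. Call $G$ *one-dimensional* if $mn$ is a prime power and $X\le A\Gamma L_1(m)$.

Theorems A and B hold for some absolute constant $v_0$. The spaces in parts 2–4 below are defined in Section 2.

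**Theorem A.** *Let $\mathcal S$ be a connected proper partial linear space on more than $v_0$ points, with an imprimitive rank 3 group that is not one-dimensional. Then $\mathcal S$ is one of the following:*

1. *one of the spaces $\mathrm{AG}^*(d,4)$, $\Delta(d,3)$, $\Delta(d,4)$, $\mathrm{LSub}(d,16,4,5)$ of [BDP];*
2. *a cone over one of the configurations (a)–(g) of §2.2;*
3. *$\mathcal M(q)$ or $\mathcal{MU}(q)$, with $q$ a power of 3;*
4. *a twisted affine cone.*

*Conversely, all these spaces have an imprimitive rank 3 group.*

**Theorem B.** *Let $G$ be an imprimitive rank 3 permutation group of degree greater than $v_0$. Then one of the following holds:*

1. *$K$ is semiregular, so $G$ is semiprimitive;*
2. *the pointwise stabiliser in $K$ of a fibre is transitive on every other fibre;*
3. *$G$ is one-dimensional.*

*Infinitely many one-dimensional groups satisfy neither 1 nor 2 and belong to class (D) of [HLZ].*

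If the number of points is not a prime power, only the explicit families 1–3 of Theorem A occur. Family 4 is parametrised by the fixed vectors of an explicit module, which Theorem C determines in characteristic at least 5. We do not list these vectors in characteristics 2 and 3, compute $v_0$, or treat the one-dimensional case. Section 10 also answers a question of [BDFP] on the primitive case.

## 2. The examples

### 2.1 Linear data and twists

Let $\mathcal D$ be a linear space on a set $\Sigma$, with lines of size at least 3. *Linear data* on $\mathcal D$ consist of elementary abelian $p$-groups $U_B$ for $B\in\Sigma$ and, for each line $\ell$, a subgroup $C_\ell\le\prod_{B\in\ell}U_B$ that projects bijectively onto any two factors. Put
$$\Gamma=\prod_{B\in\Sigma}U_B,\qquad Z=\bigoplus_\ell\Big(\prod_{B\in\ell}U_B\Big)\Big/C_\ell,\qquad Q=Z/\partial\Gamma,$$
where $\partial$ is restriction to lines.

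An element $(f_\ell)$ of $Z$ defines a partial linear space on the disjoint union of the $U_B$. Its lines are the graphs of the members of the cosets $f_\ell+C_\ell$. Up to isomorphism it depends only on the class $z\in Q$, which we call the *twist*.

An automorphism of the data that fixes $z$, followed by a suitable element of $\Gamma$, is an automorphism of the space. So the space has a rank 3 group provided that:

- $\ker\partial$ maps onto $U_B\times U_{B'}$ for all $B\ne B'$;
- $z$ is fixed by a group $H$ of automorphisms of the data that is 2-transitive on $\Sigma$, with $H_B$ transitive on $U_B\setminus0$.

These conditions hold in all the examples below. This gives the converse in Theorem A.

### 2.2 Cones

Let $E$ and $U\ne0$ be vector spaces over a field $F$ of characteristic $p$. Suppose that $\Sigma\subseteq PG(E)$ and that each line of $\mathcal D$ lies in a projective line. Put $U_B=\mathrm{Hom}_F(B,U)$, and let $C_\ell$ consist of the restrictions of linear maps $E\to U$. The space with twist $0$ is a *cone over* $\mathcal D$. Its points are those of the cone in $PG(E\oplus U)$ with base $\Sigma$, with the vertex $PG(U)$ removed.

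Each of the following sets, with its secants as lines, has a 2-transitive stabiliser in $P\Gamma L(E)$:

- **(a)** a projective space $PG(d-1,q)$, $d\ge2$;
- **(b)** an affine space $AG(d,q)\subset PG(d,q)$, $q\ge3$;
- **(c)** the Hermitian unital in $PG(2,q^2)$;
- **(d)** the Ree unital on 28 points in $PG(2,8)$, dual to the external lines of a regular hyperoval;
- **(e)** the Hesse configuration of nine points in $PG(2,F)$, where $F$ has three cube roots of unity;
- **(f)** four points of $PG(1,F)$ whose cross-ratio $\lambda$ is Galois conjugate to $1/(1-\lambda)$;
- **(g)** a regular orbit on $PG(1,F)$ of a subgroup of $PGL_2(F)$ of odd prime order $r\ne p$, where $\langle p,-1\rangle=\mathbb F_r^*$.

### 2.3 Two families in characteristic 3

Let $p=3$, $E=F^3$ and $U=F$, and take the cone data over $PG(E)$. Then $\Gamma$ is the space of homogeneous functions of degree 1 on $E$. Put
$$\eta=x_1(x_2\,dx_3-x_3\,dx_2).$$
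On a 2-space $\ell=\langle v,w\rangle$ we have $\eta=d\phi_\ell$, where
$$\phi_\ell(sv+tw)=st(sv_1-tw_1)(v_2w_3-v_3w_2).$$
This property determines the cubic form $\phi_\ell$ up to the cube of a linear form. So $f_\ell=\phi_\ell^{1/3}$ defines a twist $z_0$.

The non-zero form $d\eta$ is, up to sign, the contraction of the volume form with the Euler field. Hence $g^*\eta-\eta$ is closed for $g\in SL_3(F)$. It therefore equals $dC+\sum a_ix_i^2\,dx_i$ for some cubic form $C$. Contracting with the Euler field gives $a_i=0$. Thus $SL_3(F)$ fixes $z_0$.

Let $\mathcal M(q)$ be the resulting space for $F=\mathbb F_q$. Let $\mathcal{MU}(q)$ be the restriction of $\mathcal M(q^2)$ to the fibres over a Hermitian unital. The formula for $\phi_\ell$ comes from the Bol–Zassenhaus commutative Moufang loop.

### 2.4 Twisted affine cones

Call $S$ *classical* on $V=\mathbb F_q^d$, $d\ge2$, if $S$ is $SL_d(q)$, $Sp_d(q)$, or $G_2(q)$ with $d=6$ and $q$ even. Let $\omega$ be its invariant alternating form, with $\omega=0$ for $SL_d(q)$ when $d\ge3$.

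Let $F\subseteq\mathbb F_q$ be a subfield with $|F|\ge3$. Let $U$ be an $FS$-module that is either trivial or, over $\mathbb F_p$, a twist of $V$ by an automorphism of $S$. Take the cone data over the affine $F$-space $V$: every $U_B$ is $U$, and $C_\ell$ consists of the $F$-affine maps $\ell\to U$.

A *twisted affine cone* is a space whose twist is fixed by $V{:}H_0$. Here $H_0$ is any group of $F$-semilinear maps of $V\oplus U$ that preserves both summands, has $S$ as a normal subgroup, and is transitive on $U\setminus0$.

**Theorem C.** *Let $p\ge5$ and let $|V|$ be large. The twists fixed by $V{:}S$ are exactly those with lines*
$$\{(a+\lambda v,\ u+\lambda w+\Phi(a,\lambda v)):\lambda\in F\}\qquad(a,v\in V,\ v\ne0,\ u,w\in U),$$
*where $\Phi=0$ or one of the following holds:*

- *(i) $S=Sp_d(q)$, $U$ is trivial, and $\Phi(a,t)=\pi(\omega(a,t))$ with $\pi:\mathbb F_q\to U$ additive;*
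- *(ii) $S=SL_3(q)$, $U=V^*$ over $\mathbb F_p$, and $\Phi(a,t)=\mu\,a\times t$ with $\mu\in\mathbb F_q$;*
- *(iii) $S=Sp_d(q)$, $U=V$ over $F$, and $\Phi(a,t)=\pi(\omega(a,t))t$ with $\pi\in\mathrm{End}_F(\mathbb F_q)$.*

## 3. Results used

"Large" means larger than a suitable absolute constant. Several of the following results depend on the classification of finite simple groups.

**(T1) Two-transitive groups** (see [HLZ, §2.2]). In large degree $m$, the socle is elementary abelian, or is $A_m$, $Sp_{2d}(2)$, $PSL_d(q)$, $PSU_3(q)$, $Sz(q)$ or ${}^2G_2(q)$. By Hering's theorem, a linear group transitive on the non-zero vectors of a large space either lies in $\Gamma L_1$, or has a normal classical subgroup with metacyclic quotient. Two further facts hold for spaces of every size:

- a metacyclic transitive linear group lies in $\Gamma L_1$;
- an abelian or reducible normal subgroup of a transitive linear group is cyclic, and hence semiregular on non-zero vectors.

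**(T2) Kantor [Ka].** A 2-transitive linear space with lines of size at least 3 is a single line, a projective space, a Hermitian or Ree unital, an affine space, one of two exceptional affine planes (of orders 9 and 27), or one of two Hering spaces (with lines of size 9 and group $3^6{:}SL_2(13)$). If the group is affine and its point stabiliser lies in $\Gamma L_1(q)$ or has a normal classical subgroup over $\mathbb F_q$, the space is a single line or an affine space over a subfield of $\mathbb F_q$.

**(T3) Guralnick [Gu].** Only finitely many simple groups of Lie type in characteristic $p$, as $p$ varies, have a proper subgroup of $p$-power index.

**(T4) Landazuri–Seitz** (see [KL, §5.3]). For the groups of Lie type in (T1), non-trivial projective representations in cross characteristic have degree at least $m^\epsilon$, for an absolute $\epsilon>0$. We also use standard facts on small modules from [KL, Chapter 5].

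**(T5) Avrunin [Av].** For $q>4$ and $V$ the natural module, $H^2(SU_3(q),V)$ has dimension 1 over $\mathbb F_{q^2}$ if $3\mid q$, and is zero otherwise.

## 4. The kernel

Let $G$ be imprimitive of rank 3 and large degree, with $K$ not semiregular. The group $G_B^B$ is 2-transitive, and $G_{B,B'}$ is transitive on $B\times B'$ for distinct fibres $B,B'$.

Suppose that $G_B^B$ is almost simple. By the main theorem of [DGLPP], $G$ contains the $m$-th power of its socle, so Theorem B(2) holds. Such a group preserves no connected proper partial linear space, since it can fix two points of a line and move a third within its fibre.

So assume that $G_B^B$ is affine, with translation group $U_B$ of order $n=p^b$. Let $M$ consist of the elements of $K$ that induce translations on all fibres. A minimal normal subgroup of $G$ inside $K$ lies in $M$, so $M$ maps onto each $U_B$. Put
$$H=G/M,\qquad\bar K=K/M,\qquad W=\mathrm{Hom}(M,\mathbb F_p),\qquad W_B=U_B^*\le W.$$
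The $W_B$ span $W$. The group $H_B$ is transitive on the non-zero vectors of $U_B$, and hence on those of $W_B$.

Let $A$ be the set of $M$-orbits on $B\times B'$. It is an affine space whose translation group $\vec A$ is dual to $W_B\cap W_{B'}$, and $H_{B,B'}$ is transitive on it. Call $G$ *full* if $|A|=1$. Full groups satisfy Theorem B(2). We use the following repeatedly:

**(P)** The orbits on $A$ of a normal subgroup of $H_{B,B'}$ have equal length, a power of $p$. In particular, a normal $p'$-subgroup acts trivially.

**Lemma 4.1.** *If $\bar K\ne1$, then $G$ is full.*

*Proof.* Let $J\le\bar K$ be a minimal normal subgroup of $H$. It acts non-trivially on each $W_B$, and so without non-zero fixed vectors. If $J$ is abelian, it is therefore a $p'$-group, and (P) gives $W_B\cap W_{B'}=0$.

Suppose that $J$ is non-abelian and $G$ is not full. By (T1), $J$ is irreducible on $W_B$. So all the $W_B$ coincide and $M\cong U_B$. By (P), (T1) and (T3), $n$ is bounded.

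Now $A$ is the set of $M$-equivariant bijections $B\to B'$. The action of $J$ on $A$ defines a class $c_{BB'}\in H^1(J,M)$, which is non-zero by (P). Composition gives $c_{BB''}=c_{BB'}+c_{B'B''}$. Hence $m\le|H^1(J,M)|$ is also bounded, a contradiction. ∎

## 5. Affine groups in characteristic $p$

In this section assume that $m$ is a large power of $p$, that $X$ is affine and not in $A\Gamma L_1(m)$, that $\bar K$ is cyclic, and that $M$ is not semiregular.

Then $\bar K$ is a $p'$-group centralised by $H'$. So $H=V{:}H_0$, where $V$ is regular on $\Sigma$ and $H_0$ has a normal classical subgroup $S$. Use $V$ to identify $\Sigma$ with $V$, and all the $U_B$ with one $H_0$-module $U$. By (T1), as an $\mathbb F_pS$-module $U$ is trivial, $V$, $V^*$, or the graph twist $V^\gamma$ for $S=Sp_4(2^f)$.

Now $M$ is a translation-invariant group of functions $V\to U$. Say that a function has *degree at most $j$* if all its $(j+1)$-fold differences vanish. Taking fixed vectors of the $p$-group $V$ on $M$ and its quotients shows the following:

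- $M$ contains the constants $U$;
- the group $M_1$ of additive maps in $M$ is non-zero;
- if $M\ne U\oplus M_1$, then $M$ contains some $f$ of degree exactly 2 with $f(0)=0$. Its polarisation $\beta(s,t)=f(s+t)-f(s)-f(t)$ satisfies $\beta(s,\cdot)\in M_1$.

For $v\ne0$ put $M(v)=\{f(v)-f(0):f\in M\}$, and define $M_1(v)$ likewise. Both are $S_v$-submodules of $U$, and $G$ is full exactly when $M(v)=U$.

**Lemma 5.1.** *Let $h:V\times(V\setminus0)\to U$ be $S$-equivariant and additive in the first variable. Then, for some $\mu\in\mathbb F_q$ and some additive $\pi$:*

- *$h(s,t)=\pi(\omega(s,t))$ if $U$ is trivial;*
- *$h(s,t)=\mu s+\pi(\omega(s,t))t$ if $U=V$;*
- *if $U=V^*$ and $\omega=0$, then $h(s,t)=\mu\,s\times t$ for $d=3$, and $h=0$ for $d>3$.*

*Proof.* Suppose that $\omega\ne0$. For $\xi\ne0$, the group $S$ is transitive on the pairs with $\omega(s,t)=\xi$. The stabiliser of such a pair fixes only $\langle s,t\rangle$ in $V$. So on these pairs $h=\pi(\xi)$ or $h=\mu(\xi)s+\pi(\xi)t$, respectively. Compare $s$ with $s+w$ for $w\in t^\perp$. This gives $h(w,t)=0$ or $h(w,t)=\mu(\xi)w$, respectively. So $\mu$ is constant and $\pi$ is additive.

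If $\omega=0$, then $S$ is transitive on independent pairs. The stabiliser of such a pair fixes only $\langle s,t\rangle$ in $V$. In $V^*$ it fixes only $\langle s\times t\rangle$ if $d=3$, and only $0$ if $d>3$. Additivity in $s$ removes the terms not involving $s$. ∎

**Lemma 5.2.** *If $M_1(v)\ne U$, then one of the following holds:*

- *($\alpha$) $\omega=0$, $U=V$, and $M_1$ consists of scalars;*
- *($\beta$) $U=V^*$, and there is a non-zero additive $\tau:\mathbb F_q\to\mathbb F_p$ such that the pairing $\langle u,t\rangle=\tau(u(t))$ satisfies $\langle f(t),t\rangle=0$ for all $f\in M_1$ and $t\in V$.*

*If $U=V^*$ and $M(v)\ne U$, the identity in ($\beta$) can be arranged for all $f\in M$ with $f(0)=0$.*

*Proof.* If $U$ is trivial, then $M_1(v)$ is independent of $v$. It is then $H_0$-invariant, so it equals $U$.

If $U=V^\gamma$, then $\mathrm{Hom}(V,U)$ is the direct sum, over $\sigma\in\mathrm{Aut}\,\mathbb F_q$, of the spaces of $\sigma$-semilinear maps. By Steinberg's tensor product theorem for $B_2$ [St], these are irreducible and pairwise non-isomorphic. So $M_1$ contains one of them, and $M_1(v)=U$.

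If $U=V$ and $\omega=0$, every proper $S_v$-submodule lies in $\mathbb F_qv$. An additive map preserving all 1-spaces is a scalar, so ($\alpha$) holds.

If $U=V^*$, then $S_v$ is transitive on each set $\{u:u(v)=\xi\}$ with $\xi\ne0$. So a proper submodule has proper image under $u\mapsto u(v)$. Choose $\tau$ to vanish on this image. ∎

**Lemma 5.3.** *We have $M=U\oplus M_1$ in each of these cases:*

1. *$U=V$ and $M_1$ consists of scalars;*
2. *($\beta$) holds, and $t\mapsto\langle f(t),t\rangle$ has degree at most 2 for every $f\in M$ of degree 2 with $f(0)=0$.*

*Proof.* Otherwise take $f$ and its polarisation $\beta\ne0$ as above. In case 1, $\beta(s,t)\in\mathbb F_qs\cap\mathbb F_qt$ for all $s,t$, which forces $\beta=0$.

In case 2, the form $\langle\beta(s,t),t'\rangle$ is symmetric in $s,t$ and alternating in $t,t'$. For odd $p$ it therefore vanishes. For $p=2$ it is totally symmetric and equals the third polarisation of $\langle f(t),t\rangle$, so again it vanishes. ∎

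## 6. Proof of Theorem B

Suppose that $G$ is not full and not one-dimensional. By Lemma 4.1, $K=M$ and $H=X$. Thus $n-1\le|X_B|$, so $m$ is large. Since $M$ is not semiregular,
$$0\ne W_B\cap W_{B'}\ne W_B.\tag{1}$$
Let $T$ be the socle of $X$. We obtain a contradiction in each of three cases.

### 6.1 $T$ is non-abelian

Let $D$ be the kernel of $X_B$ on $W_B$. If $D$ were transitive on $\Sigma\setminus\{B\}$, then $W_B\cap W_{B'}$ would be independent of $B'$. It would be $X_B$-invariant, contrary to (1). So $D$ is intransitive.

This excludes $A_m$ and $Sp_{2d}(2)$, since for them $D\ge T_B'$ by (T1).

If $T$ has Lie rank one, the unipotent radical of $T_B$ must act non-trivially on $W_B$. Then $p\nmid q$, and Clifford theory for the action of the torus gives $b\ge(q-1)/2$. This contradicts $n-1\le|X_B|$.

There remains $T=PSL(V)$, with $V=\mathbb F_q^d$ and $d\ge3$. We let $SL(V)$ act. The unipotent radical $R_B$ is a non-cyclic abelian minimal normal subgroup of $X_B$, so it lies in $D$. Hence $SL(V/B)$ acts non-trivially. By (T1), $p\mid q$, and $U_B$ is $V/B$ or its dual, tensored with a character.

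Put $\ell=B+B'$. The group $\langle R_B,R_{B'}\rangle$ centralises $W_B\cap W_{B'}$. It contains $R=\mathrm{Hom}(V/\ell,\ell)$ and the torus $L$ of elements $\mathrm{diag}(a,a^{-1},1,\dots,1)$ adapted to $B,B'$. So $\vec A$ is a quotient of the coinvariants of $RL$ on $U_B$. As a module for $SL(V)_{B,B'}/RL=GL(V/\ell)$, it is therefore a non-zero quotient of $V/\ell$ or of $\det(V/\ell)$.

Suppose that $q>2$. The group $RL$ acts on $A$ by translations and has no non-trivial $p$-quotient, so it acts trivially. In the first case the centre of $GL(V/\ell)$ contradicts (P). In the second case $SL(V/\ell)$ is perfect and acts trivially, and the quotient $\mathbb F_q^*$ contradicts (P).

Suppose that $q=2$. Then $d$ is large, and $R$ has no composition factor in common with $\vec A$. So $R$ acts trivially, and $SL_{d-2}(2)$ is transitive on $A$. This contradicts (T3).

### 6.2 $T$ is an $r$-group with $r\ne p$

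Lift $T$ to a subgroup of $G$, so that $G=MN_G(T)$. Let $t\in T$ map $B$ to $B'$. The group $N_G(T)_{B,B'}$ covers $H_{B,B'}$ and centralises $t$.

If $C_M(T)\ne1$, this group is normal in $G$, and so is transitive on $B$. The pairs $(x,x^t)$ with $x\in B$ then lie in one $M$-orbit. This orbit is a fixed point of $H_{B,B'}$ in $A$, a contradiction.

If $C_M(T)=1$, then $N_G(T)\cong X$. It suffices to find $x\in B$ fixed by $X_0=N_G(T)_B$, since $(x,x^t)$ again gives a fixed point in $A$. A normal classical subgroup of $X_0$ acts trivially on $U_B$ by (T1), and hence trivially on $B$. So $X_0^B$ is metacyclic. It is irreducible on $U_B$, and $b\ge2$ by (1), so it contains no non-trivial translation. A minimal normal subgroup of $X_0^B$ is then a $p'$-group with a unique fixed point $x$, as required.

### 6.3 $T$ is a $p$-group

Section 5 applies. By Lemmas 5.2 and 5.3, ($\alpha$) or ($\beta$) holds and $M=U\oplus M_1$. Take $B,B'$ to be the fibres over $0,v$, and put $R=O_p(S_v)$.

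*Claim. If $U=V$ and $d\le3$, then $R$ acts trivially on the quotient of $A$ by $\mathbb F_qv$.*

Put $\ell=\mathbb F_qv$. Modulo $\ell\le U$, a lift of an element of $R$ acts on the fibres over $\ell$ by translations. So it defines a function $\ell\to V/\ell$. Its differences come from $M$, so it has degree at most 2. We obtain a homomorphism from $R$ to such functions, modulo those induced by $M$.

This homomorphism is equivariant for the torus $\mathrm{diag}(\lambda^{d-1},\lambda^{-1},\dots,\lambda^{-1})$. The torus has weights $d$, $d-1$ and $-1$ on $R$, $\ell$ and $V/\ell$. If the homomorphism were non-zero, $q-1$ would divide a non-empty sum of at most $d+2(d-1)+1\le8$ powers of $p$. Such a sum needs at least $(p-1)\log_pq$ terms, and $q$ is large. This proves the claim.

**Case ($\alpha$).** The quotient of $A$ by $\mathbb F_qv$ has translation group $V/\mathbb F_qv$. The group $R$ acts trivially on it. For $d=3$ this is the claim. For $d\ge4$ it holds because $R\cong(V/\mathbb F_qv)^*$ is not isomorphic to $V/\mathbb F_qv$. Now $S_v/R=SL_{d-1}(q)$ acts non-trivially, contrary to (P) and (T3).

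**Case ($\beta$).** In a suitable basis $e_1=v,e_2,\dots,e_d$, a Sylow $p$-subgroup of $H_0/S$ is generated by a field automorphism $g$. The pairings allowed in ($\beta$), together with $0$, form a $g$-invariant $\mathbb F_p$-space. Choose a non-zero one fixed by $g$. The subgroup $S_v\langle g\rangle$ has $p'$-index in $H_{B,B'}$, so it is transitive on $A$.

Consider the quotient of $A$ of size $p$ defined by $\langle\cdot,v\rangle$. The group $S_v$ acts on it by translations. This action is trivial, by the claim if $d=2$, and because $S_v$ is perfect otherwise. So there is an $\mathbb F_p$-valued function $\theta$ on pairs of points from distinct fibres, invariant under the preimage of $V{:}S$, with
$$\theta(x+u,x'+u')=\theta(x,x')+\langle u'-u,a'-a\rangle$$
for $x,x'$ over $a,a'\in V$. A lift of $g$ changes $\theta$ by a constant $c$, and $c\ne0$ by transitivity. In particular $g\ne1$.

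Take distinct $a_i\in V$ and weights $\mu_i\in\mathbb F_p$ with $\sum\mu_i=0$ and $\sum\mu_ia_i=0$. By the displayed rule,
$$\Theta=\sum_{i<j}\mu_i\mu_j\,\theta(x_i,x_j)$$
does not depend on the choice of the points $x_i$ over $a_i$.

For odd $p$, take the points $0,e_1,e_2,e_1+e_2$ with weights $1,-1,-1,1$. They are fixed by $g$. Applying $g$ gives $\Theta=\Theta-2c$, a contradiction.

For $p=2$, the difference $\theta(x,x')-\theta(x',x)$ is a constant. An involution of $S$ interchanging $a$ and $a'$ induces a transposition on $\{0,a,a',a+a'\}$ and preserves its $\Theta$. So this constant is zero, and $\theta$ is symmetric. Since $g\ne1$, we have $\mathbb F_4\subseteq\mathbb F_q$. The six vectors
$$\zeta e_1,\quad\zeta e_2,\quad\zeta(e_1+e_2)\qquad(\zeta\in\mathbb F_4\setminus\mathbb F_2)$$
sum to zero and are permuted by $g$. So $\Theta=\Theta+15c$, again a contradiction.

### 6.4 One-dimensional examples

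Let $F=\mathbb F_{2^a}$, with $a$ even and not a power of 2. Let $\rho\ne1$ be an automorphism of odd order, with fixed field $F_0$. On $F\times F$, consider the group of maps
$$(t,u)\mapsto(t,\ u+u_0+s^\rho t+st^\rho+ct^{1+\rho})\qquad(u_0,s\in F,\ c\in F_0).$$
It is normalised by $A\Gamma L_1(F)$, acting by $(t,u)\mapsto(\lambda t^\sigma+\mu,\ \lambda^{1+\rho}u^\sigma)$. In the semidirect product, let $G$ be the kernel of the homomorphism $\mathrm{Tr}(c)+\varepsilon(\sigma)$. Here $\mathrm{Tr}$ is the absolute trace, and $\varepsilon$ maps $\mathrm{Aut}\,F$ onto $\mathbb F_2$.

The group $G$ is 2-transitive on the fibres. It is also 2-transitive within a fibre, because $\lambda\mapsto\lambda^{1+\rho}$ is bijective. The kernel $K$ has two orbits on pairs $((0,u),(1,u'))$, distinguished by $\mathrm{Tr}(u+u')$. An element of $G$ fixing both fibres and having $\varepsilon(\sigma)=1$ interchanges these orbits.

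So $G$ has rank 3 and satisfies neither 1 nor 2. Also $K$ is elementary abelian and self-centralising, so $G$ is in class (D). This completes the proof of Theorem B. ∎

## 7. Proof of Theorem A: irreducible kernels

If $K$ is semiregular, [BDP] gives part 1. Otherwise, by Sections 4 and 6, $G$ is full.

The lines meeting two given fibres then form one $M$-orbit, so they all meet the same set $\ell$ of fibres. These sets $\ell$ are the lines of a 2-transitive linear space $\mathcal D$ on $\Sigma$. An element of $M$ fixing two points of a line fixes that line pointwise. So the projections $C_\ell$ of $M$ are linear data, and $\mathcal S$ is given by an $H$-fixed twist $z$.

For distinct $B,B',B''\in\ell$, the space $W_{B''}$ is the graph of an isomorphism $W_B\to W_{B'}$. This has two consequences.

**(L1)** A subgroup of $H$ fixing three points of $\ell$ acts isomorphically on their groups $U_B$. In particular, all the $U_B$ are isomorphic faithful $\bar K$-modules, and $H$ is faithful on $W$.

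**(L2)** $W$ is spanned by the $W_B$ for $B$ in any generating set of $\mathcal D$. If the lines have size $k$, then a subspace with $j$ points and one further point generate at least $(k-1)j+1$ points. So $\mathcal D$ is generated by at most $\log_2(m+1)$ points, and a unital by three points.

In this section assume that $\bar K\ne1$ is irreducible on $U=U_B$. As a $\bar K$-module, $Q$ is a direct sum of copies of $U$. Hence $z=0$.

Put $F=\mathrm{End}_{\bar K}(U)$ and $E=\mathrm{Hom}_{\bar K}(M,U)$, so that $M=\mathrm{Hom}_F(E,U)$. The 1-spaces $\mathrm{Hom}_{\bar K}(U_B,U)$ embed $\Sigma$ as a spanning subset of $PG(E)$, and $\mathcal S$ is a cone over $\mathcal D$. Conjugation by $H$ preserves the isomorphism type of $U$, so $X\le P\Gamma L(E)$. Its socle $T$ lies in $X'$, and so in $PGL(E)$.

We now identify the base of the cone.

**Suppose that $\dim E=2$.** We use Dickson's list of subgroups of $PGL_2(F)$.

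- If $T$ is non-abelian, its point stabiliser is non-cyclic. So $T=PSL_2(q)$ with $p\mid q$, and $\Sigma$ is a subline.
- If $T$ is a $p$-group, then $X_B\le\Gamma L_1(F)$ is metacyclic. So $G$ is one-dimensional, which is excluded.
- Otherwise $T$ is a four-group, or has odd prime order $r\ne p$. In the first case $X$ contains a 3-cycle, which gives (f). In the second, the normaliser of $T$ induces $\langle p,-1\rangle$ on $T$, which gives (g).

In each case that occurs, $\mathcal D$ is a single line by (T2).

**Suppose that $\dim E\ge3$.** The secants of $\Sigma$ form a 2-transitive linear space $\mathcal D'$, whose lines are unions of lines of $\mathcal D$. We apply (T2) to $\mathcal D'$. In the first three cases below $\mathcal D=\mathcal D'$, by (T2) applied to a line of $\mathcal D'$.

*Projective spaces.* The embedding is induced by a semilinear map, by the fundamental theorem of projective geometry [Fa]. So $\mathcal S$ is a cone over (a).

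*Unitals.* Three points generate, so $T\le PGL_3(F)$. Hence either $T=PSU_3(q)$ in its natural representation, giving (c), or $T=PSL_2(8)$ and $p=2$. In the second case $T_B=D_{18}$ fixes a unique projective point, which $T$ must move. So $E$ is the unique non-split extension with a natural submodule and a trivial quotient, up to a field automorphism. This gives (d).

*$T$ is an $r$-group with $r\ne p$.* The translation group of a line embeds in $PGL_2(F)$. So $\mathcal D'=AG(d,k)$ with $k\in\{r,4\}$ and $d\ge2$. A plane $\Pi$ of $\mathcal D'$ spans a projective plane.

Suppose that the translations of $\Pi$ lift to commuting matrices. They are then diagonalisable, so $k=r$. Each of their $r+1\ge4$ subgroups of order $r$ has collinear orbits on $\Pi$, and so has a repeated eigenvalue. But only three diagonal subgroups of order $r$ in $PGL_3$ have this property.

So the lifts have a non-trivial scalar commutator, and taking determinants gives $r=3$. The commutator form on $T$ is non-zero on every 2-space, so $d=2$. An $AG(2,3)$ embedded in a plane of characteristic other than 3 is the Hesse configuration (e).

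*$T$ is a $p$-group.* Lift $T$ to a $p$-subgroup of $GL(E)$. It fixes a non-zero linear form, which vanishes nowhere on $\Sigma$. So $E^*$ becomes a translation-invariant space of functions $T\to F$ containing the constants. Its additive members form a non-zero space $E_1^*$, whose common kernel is $X_B$-invariant and so trivial. Replacing $E^*$ by $F\oplus E_1^*$ does not change the cone.

We may thus assume that $T$ is a spanning additive subgroup of $E_1$, and that $X_B\le\Gamma L(E_1)$. As $G$ is not one-dimensional, $\dim E_1\ge2$. The secants through $0$ are the sets $T\cap Fv=\Lambda_vv$.

A Hering space would give $SL_2(13)\le GL_3(F)$ in characteristic 3, which is impossible. In the other cases of (T2), the sum of two secants through $0$ is a union of such secants. So $\Lambda_{v+w}=\Lambda_v$ for independent $v,w\in T$. Hence $\Lambda_v$ is independent of $v$ and is a subfield of $F$. By (T2) applied to a secant, $\mathcal D$ is an affine space over a subfield of it. So $\mathcal S$ is a cone over (b).

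## 8. Proof of Theorem A: the remaining kernels

Now $\bar K$ is trivial or reducible on $U_B$, so it is cyclic by (T1). Let $Y_0$ be the group that $H_B$ induces on $U_B$. By Clifford's theorem, the orbits of $\bar K$ on $U_B$ have length at most $\sqrt n$. Therefore
$$\sqrt n-1\le|Y_0:\bar K|\le|X_B|.\tag{2}$$
In particular $m$ is large. The preimage in $H$ of the socle $T$ of $X$ is a central extension of $T$ by $\bar K$.

### 8.1 The characteristic of $T$

If $T$ is $A_m$ or $Sp_{2d}(2)$, then $|Y_0:\bar K|\le2$ by (T1), so $n$ is bounded. Also $\mathcal D$ is a single line, so the $W_B$ form a partial spread of $W$ and $m\le n+1$. This is a contradiction.

Otherwise $\log|X|=O(\log^2m)$. By (2) and (L2),
$$\dim W=O(\log^3m).\tag{3}$$
So if $T$ is of Lie type, (T4) shows that its characteristic is $p$.

Suppose that $T$ is an $r$-group with $r\ne p$. Let $R$ be the Sylow $r$-subgroup of its preimage, and put $R_0=R\cap\bar K$. By (T1), every constituent of $\bar W=W\otimes\bar{\mathbb F}_p$ is faithful on $R_0$.

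If $R$ is non-abelian, then $Z(R)=R_0$, because $X_B$ is irreducible on $T$. So the constituents have degree $\sqrt m$.

If $R$ is abelian, the set $\Lambda$ of its weights on $\bar W$ generates its dual group. Fix $\mu\in\Lambda$. The dual of $R/R_0$ is generated by the characters $\lambda\mu^j$, with $\lambda\in\Lambda$, that it contains. A non-trivial one has exactly $m-1$ conjugates under $H$, and at most $|\Lambda|^2$.

Both cases contradict (3). So $T$ is a $p$-group, or is of Lie type in characteristic $p$.

### 8.2 $T$ is of Lie type: the linear data

Let $\hat T$ be the universal cover of $T$. It acts through a normal subgroup of $H$.

*A Sylow $p$-subgroup of $\hat T_B$ acts trivially on $U_B$.* Certainly $O_p(\hat T_B)$ does, which settles Lie rank one. For $SL_d(q)$ with $d\ge3$, take a transvection with centre $B'$ that fixes $B$. It is trivial on $U_{B'}$, and so on $U_B$ by (L1). Its conjugates in $\hat T_B$, together with $O_p(\hat T_B)$, generate a subgroup of $p'$-index.

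Let $I$ be an irreducible $\hat T$-quotient of $\bar W$. The image of each $\bar W_B$ in $I$ is non-zero and fixed by a Sylow $p$-subgroup. So it is one-dimensional.

*The module $I$ is non-trivial.* Otherwise $\hat T_B$ is trivial on $W_B$, so $\hat T_{B,B'}$ fixes the line $\ell$ through $B,B'$ pointwise. This forces $T=PSL_d(2)$ and $|\ell|=3$. Identify the $U_B$ by means of $\hat T$. Then $C_\ell$ is invariant under permutations of the coordinates and contains a word $(u,u,u)$ with $u\ne0$. It also contains some $(0,u,u')$, hence $(u,0,u')$, and hence the sum $(0,0,u)$ of these three words. This is impossible.

By (L2), $\dim I$ is at most $2$, $d$ or $3$ according as $\mathcal D$ is a line, $PG(d-1,q)$ or a unital. So one of the following holds:

- $\hat T=SL_d(q)$, $\mathcal D=PG(d-1,q)$, and we put $F=\mathbb F_q$;
- $\hat T=SU_3(q)$, $\mathcal D$ is the Hermitian unital, and we put $F=\mathbb F_{q^2}$.

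In both cases $I$ is a Galois twist of the natural $F\hat T$-module $V$.

The $\hat T$-socle of $M$ is therefore $\mathrm{Hom}_F(V,U)$, for an $F$-space $U$ with trivial action. It is $H$-invariant, so it maps onto $U_B$. This map factors through the Sylow coinvariants $\mathrm{Hom}_F(B,U)$. The kernel of the induced map is torus-invariant, so it equals $\mathrm{Hom}_F(B,U')$ for a subspace $U'$. Then $\mathrm{Hom}_F(V,U')$ acts trivially on every fibre, so $U'=0$. Comparing orders, the groups $C_\ell$ are those of the cone.

### 8.3 $T$ is of Lie type: the twist

We have $Q=Q_F\otimes_FU$, where $Q_F$ is the space of twists for $U=F$.

**Lemma 8.1.** *If $\dim V=3$ and $p=3$, then $Q_F^{\hat T}$ is spanned by $z_0$ (or its restriction to the unital). Otherwise $Q_F^{\hat T}=0$.*

*Proof for projective spaces.* Represent a twist by homogeneous functions $f_\ell$ on the 2-spaces of $V$. Put $\theta(v,w)=f_\ell(v+w)-f_\ell(v)-f_\ell(w)$, where $\ell\ni v,w$, and
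$$\alpha(u,v,w)=\theta(u,v)+\theta(u+v,w)-\theta(v,w)-\theta(u,v+w).$$
Then $\alpha$ depends only on the twist and vanishes on dependent triples.

If $\alpha=0$, the addition $(v,a)+(w,a')=(v+w,a+a'+\theta(v,w))$ makes $V\times F$ a vector space. A linear section of its projection to $V$ shows that the twist is $0$. So $\alpha$ determines the twist. This settles $d=2$.

Since $\theta$ is symmetric, $\alpha(w,v,u)=-\alpha(u,v,w)$, and the cyclic sum of $\alpha$ vanishes. Now let the twist be invariant.

- If $d\ge4$, then $\alpha$ is constant on independent triples. So $2\alpha=3\alpha=0$, and $\alpha=0$.
- If $d=3$, then $\alpha=h(\det)$ with $3h=0$ and $h(\lambda^3)=\lambda h(1)$. So $\alpha=0$ unless $p=3$, in which case $h(1)$ determines $\alpha$. For $z_0$ we find $\alpha(e_1,e_2,e_3)=1$.

*Proof for unitals.* By (L2), $\ker\partial=V^*$. Also $Z^{\hat T}=0$, since some element of $\hat T$ acts on a secant 2-space as a non-trivial scalar.

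By Shapiro's lemma, $H^1(\hat T,\Gamma)=H^1(\hat T_B,B^*)$. The torus acts by $\lambda^{2-q}$ on the abelianised unipotent radical, and by $\lambda^{-1}$ on $B^*$. These characters are not Galois conjugate for $q>4$, so this cohomology group vanishes. Hence
$$Q_F^{\hat T}\hookrightarrow H^1(\hat T,\Gamma/V^*)\hookrightarrow H^2(\hat T,V^*).$$
By (T5), it remains to show that $z_0$ restricts to a non-zero twist when $p=3$.

Suppose it does not. Then some function $\phi$ on the isotropic vectors agrees on each secant with $\phi_\ell$ plus a cube. Work on the affine curve $y+y^q=x^{q+1}$. The vertical secants give $\phi=\sum_{j\le3}\psi_j(x)y^j$.

A secant $y=ax+c$ projects onto a circle $(x-a^q)^{q+1}=\text{const}\ne0$, and each such circle arises from $q$ values of $c$. So every coefficient of a power of $c$ in $\sum\psi_j(x)(ax+c)^j$ agrees on the circle with a cubic in $x$. By descending induction on $j$, each $\psi_j$ agrees on every circle with a polynomial of degree at most 6.

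The functions with this property form a space invariant under $AGL_1(q^2)$. Such a space is spanned by monomials. With $x^e$, it contains $x^{3^i}$ whenever the $i$-th ternary digit of $e$ is non-zero. On the unit circle, $x^{3^i}$ with $9\le3^i<q^2$ equals some $x^j$ with $7\le j\le q$, so it is not in the space. Hence $\deg\psi_j\le8$.

So $\phi$ is a polynomial of degree at most 11. As $q$ is large, its restriction to each secant is identically a cubic. Hence $\phi$ is itself a cubic; let $C$ be its homogenisation. Then $dC-\eta$ vanishes on every secant. Every point of the plane lies on at least two secants, so $dC=\eta$. This contradicts $d\eta\ne0$. ∎

If $z=0$, then $\mathcal S$ is a cone over (a) or (c). Otherwise $z=z_0\otimes u$ with $u\ne0$. The groups $\mathrm{Hom}_F(B,Fu)$ form the smallest $\hat T$-invariant family of subgroups of the $U_B$ from which $z$ arises. This family is $H$-invariant, so $U=Fu$. Thus $\mathcal S$ is $\mathcal M(q)$ or $\mathcal{MU}(q)$.

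### 8.4 $T$ is a $p$-group

Section 5 applies. By (T2), $\mathcal D$ is a single line or the affine space $V$ over a subfield $F\subseteq\mathbb F_q$.

*Suppose that $\mathcal D$ is a single line.* Then every non-zero $\phi\in M_1$ is injective. For a long root element $g\in S$, the image of $\phi^g-\phi$ has order at most $|[V,g]|\,|[U,g]|$. This is less than $|V|$ unless $d=2$ and $U=V$. Outside that case, $S$ therefore centralises $M_1$.

Let $d=2$ and $U=V$, and put $R=S_v$. By Lemma 5.1, an element of $M_1^R$ has the form $\mu+\pi(\omega(\cdot,v))v$. Its conjugates under the torus differ from it by singular maps, so they equal it. Thus $\lambda\pi(\lambda)=\pi(1)$ for all $\lambda\ne0$, which forces $\pi=0$ since $q>4$. So $M_1^R=M_1^S$. Evaluation at $v$ embeds $M_1$ in the $R$-module $V$, so $[M_1,R]\le M_1^S$. As $S$ is perfect, it again centralises $M_1$.

So in every case $U=V$ and $M_1$ consists of scalars. By Lemma 5.3, $G$ is not full, a contradiction.

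*So $\mathcal D$ is an affine space over $F$.* We show that $U$ has an $F$-structure for which each $C_\ell$ consists of the affine maps. If $U=V^\gamma$, this follows from the proof of Lemma 5.2 by comparing orders.

Otherwise fix $\lambda\in F$. Since $G$ is full, the rule $f(v)\mapsto f(\lambda v)$, for $f\in M$ with $f(0)=0$, defines an $S_v$-endomorphism of $U$. By Lemma 5.1 (dualised if $U=V^*$),
$$f(\lambda t)-\mu f(t)=\pi(\omega(f(t),t))\,t\qquad(t\in V).\tag{4}$$
Here $\mu=\mu(\lambda)$ is a scalar, or an endomorphism of $U$ if $U$ is trivial. The right side is read as $0$ unless $U=V$.

For $f\in M_1$, the left side of (4) is additive and preserves all 1-spaces, so it is a scalar map. Hence $\pi(\omega(f(t),t))$ is constant on $V\setminus0$. It has degree at most 2 and vanishes at $0$, so it is zero because $V$ is large. Thus
$$f(\lambda t)=\mu(\lambda)f(t)\qquad(f\in M_1).\tag{5}$$

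Suppose that $M_1(v)\ne U$. Since $G$ is full, Lemmas 5.2 and 5.3 give ($\beta$). Take $\lambda\ne0,1$, so that $\mu\ne0,1$ by (5). Let $f\in M$ have degree 2, with $f(0)=0$, and let $f'$ be the left side of (4). By (5), $(\mu^2-\mu)f-f'$ is additive. By (4), $f'(t)(t)=0$. So $f(t)(t)$ has degree at most 2. Lemma 5.3 now gives $M=U\oplus M_1$, contrary to fullness.

Hence $M_1(v)=U$, and by (5) the map $\lambda\mapsto\mu(\lambda)$ is the required $F$-structure. The group $H_0$ preserves the linear data, so it is $F$-semilinear on $V\oplus U$. Thus $\mathcal S$ is a twisted affine cone. This completes the proof of Theorem A. ∎

## 9. Proof of Theorem C

Each listed $\Phi$ is $S$-equivariant, and $(t,u)\mapsto(t+s,u+\Phi(s,t))$ is an automorphism of its space. So the listed twists are invariant.

Conversely, let $z\in Q^{V:S}$. Let $N$ be the group of automorphisms of the form $(t,u)\mapsto(t+s,u+g_s(t))$. Every $s\in V$ occurs, and $g_s$ is determined up to an $F$-affine map. Over a single line parallel to $s$, the twist can be trivialised, and $g_s$ then becomes affine. So $N$ has exponent $p$.

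**Step 1: triple commutators.** Write $\Delta_s$ for the difference operator. The function $\Delta_{s'}g_s-\Delta_sg_{s'}$ is $F$-affine. Put
$$\kappa(s,s',t)=\Delta_t(\Delta_{s'}g_s-\Delta_sg_{s'})\in U.$$
Up to sign, this is the triple commutator in $N$. It depends additively on $z$. It is triadditive, $S$-equivariant, alternating in $s,s'$ and $F$-linear in $t$, and its cyclic sum vanishes. As $p\ne3$, polarisation recovers it from $\kappa(s,t,t)$.

The map $\kappa(s,t,t)$ is even in $t$ and vanishes for $s=t$. By Lemma 5.1 it is zero unless $U=V$ and $\omega\ne0$. In that case we can write it as $3\pi(\omega(s,t))t$, and then
$$\kappa(s,s',t)=2\pi(\omega(s,s'))t+\pi(\omega(s,t))s'-\pi(\omega(s',t))s.$$
Write $\pi(\xi)=\sum\pi_i\xi^{p^i}$. If $\pi\ne0$, the component of $\kappa$ that is $\mathbb F_q$-linear in $t$ is non-zero. So is the $p^i$-semilinear component whenever $\pi_i\ne0$. Hence $F$-linearity in $t$ gives the conditions in (iii). The twist (iii) has this same $\kappa$. Subtracting it, we may assume that $\kappa=0$.

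**Step 2: commutators.** Now $N/U$ is elementary abelian. A complement to $\mathrm{Hom}_F(V,U)$ in it lifts to a regular subgroup of class at most 2 and exponent $p$. So in suitable coordinates $g_s(t)=\beta(s,t)$, with $\beta$ alternating and biadditive.

Decompose $\beta$ into components that are $F$-semilinear in each variable. By changing the complement we can remove exactly the components that are $F$-linear in some variable. The remaining $\beta$ is canonical, and so is $S$-equivariant. By Lemma 5.1, it is zero or of type (i) or (ii).

After subtracting that twist, $z$ has a translation-invariant representative. This has the form $\Phi(a,t)=c(t)$, with $c(0)=0$.

**Step 3: the remaining twist is zero.** On each line $Fv$, the function $c$ has affine differences. So $c=c_++c_-$, where $c_+(\lambda t)=\lambda^2c_+(t)$ for $\lambda\in F$, and $c_-$ is additive on each $Fv$. We may discard the component of $c$ that is $F$-homogeneous of degree 1.

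For $g\in S$, the function $c^g-c$ gives the zero twist. So, up to affine functions on the lines through $0$, it agrees with a function whose differences are affine. Removing from the latter its constant term and its homogeneous component of degree 1 shows that $c^g-c$ has degree at most 2.

Let $\Pi$ be the $\mathbb F_p$-span of two $\mathbb F_q$-independent vectors. Some subgroup $SL_2(p)\le S$ acts naturally on $\Pi$, with composition factors of dimension at most 2 on $U$. For $j=1,2$, the homogeneous functions of degree $j$ on $\Pi$, modulo forms of degree $j$, form an irreducible $SL_2(p)$-module of dimension $p-j\ge3$. Its tensor product with $U$ has no fixed vectors. So $c_-$ is linear and $c_+$ is quadratic on every such $\Pi$. It follows that $c_-$ is additive.

Now let $\Pi$ be an $\mathbb F_p$-plane inside a 1-space over $\mathbb F_q$, and take $e$ outside that 1-space. Then $x\mapsto c_+(e+x)$ has degree at most 2 on each affine line of $\Pi$. As $p\ge5$, it has degree at most 2 on $\Pi$. Since
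$$2c_+(x)=c_+(e+x)+c_+(e-x)-2c_+(e),$$
the function $c_+$ is quadratic on $\Pi$ too.

So $c_+$ satisfies the parallelogram law everywhere. Being $F$-homogeneous of degree 2, it is an $F$-quadratic map. Therefore $c(a+t)-c(t)$ is $F$-affine in $t$ for every $a$. The representative is thus $\partial c$, and the twist is zero. ∎

## 10. A question on the primitive case

The authors of [BDFP] suspect that only two proper partial linear spaces with an affine primitive rank 3 group have lines that are not affine subspaces. These are the spaces with groups $3^4{:}M_{10}$ and $3^5{:}M_{11}$. This is true.

By [BDFP, Corollary 1.7], any other example has $p$ odd and $-1\notin G_0\le\Gamma L_1(p^a)\wr S_2$, with $G_0$ transitive on $\mathbb F_{p^a}^*\times\mathbb F_{p^a}^*$. Let $2^e$ and $2^f$ be the 2-parts of $p^a-1$ and $a$, so that $e\ge f+1$.

The group $G_0\cap GL_1(p^a)^2$ has index dividing $2a^2$ in $G_0$. Its order is therefore divisible by $2^{2e-2f-1}$, so it is even. Hence $G_0$ contains $(-1,-1)$, $(-1,1)$ or $(1,-1)$. The last two are conjugate under $G_0$. So $-1\in G_0$ in every case, a contradiction.
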